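\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continued fractions and $\times n$-invariant measures]{Continued fractions and $\times n$-invariant measures:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Fishman and Shapira deduced from Lindenstrauss's measure classification theorem that almost every point, for an ergodic $\times n$-invariant measure of positive dimension, is well approximable. Assuming no escape of mass, they also showed that its continued fraction contains all finite patterns. We prove both statements using the ergodic theorem and the pigeonhole principle in place of measure classification. The proof shows that the assumption on escape of mass always holds.
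\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preface}
The digits of a number in base $n$ should say little about its continued fraction. The main theorem of Einsiedler, Fishman and Shapira \cite{EFS} is a result of this kind: the badly approximable numbers are null for every ergodic $\times n$-invariant measure of positive dimension. Their proof lifts the measure to an $S$-arithmetic quotient, averages it along the geodesic flow, bounds the entropy of the limit from below, and applies Lindenstrauss's theorem \cite{L}. Most of the difficulty lies in that theorem.

Shi \cite{Shi} showed, again using \cite{L}, that these averages converge to Haar measure if no mass escapes. Aka and Gonen Cohen \cite{AG} treat the converse situation, in which a measure invariant under the geodesic flow is moved by Hecke correspondences. Their equidistribution theorem also uses \cite{L}. For self-similar measures, where the digits are independent, stronger results follow from the theory of random walks \cite{SW,BHZ}.

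The work closest to ours in method is that of Einsiedler and Lindenstrauss \cite{EL}. They replace the low entropy method of \cite{L} by an arithmetic argument, within the framework of leafwise measures, their product structure and Ratner's theorems. Here we give a direct proof that needs none of this framework. Its only outside ingredients are the ergodic theorem, the basic entropy theory of a finite-valued process, Mahler's criterion, the ergodicity of the geodesic flow, and one textbook fact about continued fractions.

\subsection{Diophantine classes}
\begin{definition}
A real number $x$ is \emph{well approximable} (WA) if for every $\eps>0$ there are $p\in\bZ$ and $q\in\bN$ with $|qx-p|<\eps/q$. An irrational $x$ \emph{contains all patterns} if every finite word of positive integers occurs as a block of consecutive partial quotients of $x$.
\end{definition}
A number that contains all patterns has unbounded partial quotients, and so is WA.

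\subsection{Statements of results}
Let $G=\SL_2(\bR)$ and $\Ga=\SL_2(\bZ)$. The space $X=G/\Ga\cong\PGL_2(\bR)/\PGL_2(\bZ)$ carries the Haar probability measure $m_X$. Put
\[
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad U=\{u_s:s\in\bR\}.
\]
Throughout, $n\ge2$ is an integer and $Tx=nx\bmod 1$. We fix a $T$-invariant ergodic probability measure $\mu$ on $[0,1)$ of \emph{positive dimension}, meaning that
\[
\liminf_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}>0\quad\text{for $\mu$-almost every }x.
\]

\begin{theorem}\label{main}
For $\mu$-almost every $x$, the orbit $\{a_tu_x\Ga:t\ge0\}$ is dense in $X$. Every $x$ with this property contains all patterns and is WA.
\end{theorem}

This contains Theorems 1.5 and 1.7 of \cite{EFS}. The second of these has the extra hypothesis that no mass escapes on average, which we do not need. Taking $n=3$ and the uniform Bernoulli measure on the digits $0,2$ gives \cite[Corollary 1.10]{EFS}.

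\begin{corollary}
With respect to the natural measure, almost every point of the middle third Cantor set contains all patterns.
\end{corollary}

We deduce Theorem~\ref{main} from an equidistribution statement. Write
\[
a=a_{(\log n)/2},\qquad z_k(x)=a^ku_x\Ga,\qquad \nu_N=\frac1N\sum_{k=0}^{N-1}(z_k)_*\mu .
\]
The element $a$ is chosen so that $au_sa^{-1}=u_{ns}$.

\begin{theorem}\label{equi}
The measures $\nu_N$ converge weakly to $m_X$.
\end{theorem}

The idea of the proof is as follows. To the lattice $z_k(x)$ we attach the empirical measure $\theta$ of the sequence $z_k(x),z_{k-1}(Tx),z_{k-2}(T^2x),\dots$. Changing the first $\ell$ digits of $x$ alters only $\ell$ terms of this sequence, so it has little effect on $\theta$. Positive entropy provides exponentially many such changes. By the pigeonhole principle, one of them moves a long initial part of the sequence by an element close to some $u_\sigma$ with $|\sigma|\asymp1$. So $\theta$ is nearly $u_\sigma$-invariant, and in the limit this forces Haar measure.

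\begin{remarks}\quad
\begin{enumerate}
\item Several ideas are borrowed. The strategy of using arithmetic repulsion to find two points on one horocycle that carry the same invariant object is that of \cite{EL}, and the repulsion goes back to Bourgain and Lindenstrauss \cite{BL}. Deducing invariance from such a coincidence goes back to Katok and Spatzier \cite{KS}. Varying the first digits of $x$ is as in Host \cite{H}, the polynomial in Lemma~\ref{repel} describes Ratner's shearing \cite{R}, and the averaging scheme is that of \cite{EFS}. The simplification comes from using a Birkhoff average as the invariant object, and from finding the two points by a finite count.
\item Lemma~\ref{tight} answers, for $d=1$, the question on escape of mass on average in \cite[Remarks 1.12(2)]{EFS}. Given that lemma, Theorem~\ref{equi} could also be derived from \cite{Shi}, and hence from \cite{L}.
\item The paper \cite{EFS} also contains theorems on the $2$-torus and a proof of a conjecture of Boshernitzan. These are separate results, resting on other classification theorems, and we do not reprove them.
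\end{enumerate}
\end{remarks}

\section{Preliminaries}

\subsection{The space of lattices}
We identify $g\Ga$ with the lattice $g\bZ^2$. The norm of a vector or matrix is the largest absolute value of an entry. Mahler's criterion says that a subset of $X$ is bounded if and only if the nonzero vectors of its lattices have norms bounded away from $0$. The map $a$ is ergodic on $(X,m_X)$. See \cite{EW} for both facts. The next two lemmas are classical, and their short proofs are in Appendix~\ref{app}.

\begin{lemma}\label{haar}
A probability measure on $X$ that is invariant under $a$ and $U$ equals $m_X$.
\end{lemma}

\begin{lemma}\label{patterns}
If $x\in[0,1)$ and $\{a_tu_x\Ga:t\ge0\}$ is dense, then $x$ is irrational and contains all patterns.
\end{lemma}

\subsection{Entropy}
An \emph{interval of level $k$} is an interval $[jn^{-k},(j+1)n^{-k})$ contained in $[0,1)$. Let $h$ be the entropy of $(\mu,T)$. By the Shannon--McMillan--Breiman theorem, the interval of level $k$ containing a typical point has measure $e^{-k(h+o(1))}$. Positive dimension therefore gives $0<h\le\log n$. We use this only through the following lemma.

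\begin{lemma}\label{entropy}
There are numbers $\eta_L\to0$ such that $\mu(W)\le\eta_L$ whenever a Borel set $W\subset[0,1)$ satisfies one of these conditions:
\begin{enumerate}[(i)]
\item for some $k\ge0$, inside each interval of level $k$ the set $W$ meets at most $e^{hL/2}$ intervals of level $k+L$;
\item each fibre of $T^L$ contains at most $e^{hL/2}$ points of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the base $n$ digits of $x$ to a stationary ergodic process $(\omega_i)_{i\in\bZ}$. Let $\pi_L$ be the conditional probability, given $(\omega_i)_{i\le0}$, of the word $\omega_1\dots\omega_L$ that actually occurs. By the chain rule, $-\log\pi_L$ is a Birkhoff sum of $-\log\pi_1$, whose mean is $h$. So $\mathbb P(\pi_L>e^{-3hL/4})\to0$.

Consider any list of at most $e^{hL/2}$ words that depends measurably on $(\omega_i)_{i\le0}$. It contains $\omega_1\dots\omega_L$ with probability at most
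\[
\mathbb P(\pi_L>e^{-3hL/4})+e^{hL/2}e^{-3hL/4},
\]
and this tends to $0$. By stationarity, this settles case (i). In case (ii) the list depends on $(\omega_i)_{i>L}$ instead. We then argue with the reversed process, which is also ergodic with entropy $h$.
\end{proof}

\subsection{Escape of mass}
\begin{lemma}\label{tight}
The sequence $(\nu_N)$ is tight.
\end{lemma}

\begin{proof}
Take $L\ge2$ with $e^{hL/2}\ge6$. Let $P_i$ be the set of $x\in[0,1)$ within $n^{-i-L}$ of a fraction with denominator at most $n^{i/2}$. Two distinct such fractions differ by at least $n^{-i}$. Hence, inside an interval of level $i$, the set $P_i$ meets at most six intervals of level $i+L$. By Lemma~\ref{entropy}(i), $\mu(P_i)\le\eta_L$.

Let $X_L$ be the set of lattices with a nonzero vector of norm at most $n^{-L}$. Suppose that $k\ge0$ and $z_k(x)\in X_L$. Then there are coprime integers $p,q$ with
\[
|p-qx|\le n^{-k/2-L},\qquad 1\le q\le n^{k/2-L}.
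\]
Put $i=\lfloor k/2+\log_nq\rfloor$. Then $0\le i\le k$, and
\[
q^2\le qn^{k/2-L}\le n^i,\qquad |x-p/q|\le n^{-i-L},
\]
so $x\in P_i$. For fixed $x$, these two inequalities show that $i$ determines $p/q$. In turn, $i$ and $q$ leave two choices for $k$. Thus
\[
\#\{0\le k<N:z_k(x)\in X_L\}\le2\,\#\{0\le i<N:x\in P_i\}.
\]
Integrating gives $\nu_N(X_L)\le2\eta_L$ for all $N$. Now apply Mahler's criterion.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{equi}}

\subsection{Preparations}
Let $Y$ be the Polish space of sequences $y=(y_j)_{j\ge0}$ in $X$. The group $G$ acts on all coordinates at once, and the left shift $S$ commutes with this action. Define $\Phi_k:[0,1)\to Y$ by
\begin{equation}\label{Phi}
\Phi_k(x)_j=a^ku_xa^{-j}\Ga=z_{k-j}(T^jx).
\end{equation}
Then
\begin{equation}\label{rel}
a\Phi_k=\Phi_{k+1},\qquad S\circ\Phi_{k+1}=\Phi_k\circ T .
\end{equation}

Let $\cP$ be the compact space of positive measures on $X$ of mass at most $1$, with the weak$^*$ topology. The action $G\times\cP\to\cP$ is continuous. We use the metric
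\[
d(\theta,\theta')=\sum_{i\ge1}2^{-i}|\theta(f_i)-\theta'(f_i)|,
\]
where $(f_i)$ is dense in the unit ball of $C_c(X)$ for the supremum norm. The maps
\[
\theta_J:Y\to\cP,\qquad \theta_J(y)=\frac1J\sum_{j=0}^{J-1}\delta_{y_j},
\]
are continuous and $G$-equivariant. The continuous function
\[
\Delta(\theta)=\min_{1/n\le|\sigma|\le1}d(u_\sigma\theta,\theta)
\]
measures how far $\theta$ is from having a unipotent symmetry of unit size.

The following lemma supplies the pairs of points described in the introduction. It is proved in \S\ref{count}.

\begin{lemma}\label{pairs}
There is $\eps>0$, depending only on $n$ and $h$, with the following property. For every bounded $K\subset X$, all $\beta,\rho>0$ and every $J\in\bN$, there are $\ell,L\in\bN$ such that the following holds for all $k\ge\ell$.

Let $W\subset[0,1)$ be a Borel set with $\mu(W)\ge\beta$ and $z_k(W)\subset K$. To each $x\in W$ assign a set $B(x)\subset\{0,\dots,L-1\}$ with $|B(x)|\le\eps L$. Then there are $x,x'\in W$, an integer $0\le t<L$ outside $B(x)\cup B(x')$, and $g\in G$ such that
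\begin{enumerate}[(a)]
\item $T^\ell x=T^\ell x'$;
\item $\Phi_{k+t}(x')_j=g\,\Phi_{k+t}(x)_j$ for $0\le j<J$;
\item $\|g-u_\sigma\|<\rho$ for some $\sigma$ with $1/n\le|\sigma|\le1$.
\end{enumerate}
\end{lemma}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{equi}]
Let $\nu$ be a limit point of the tight sequence $(\nu_N)$. We must show that $\nu=m_X$. Put $\lambda_N=\frac1N\sum_{k=0}^{N-1}(\Phi_k)_*\mu$. By \eqref{Phi}, the $j$th marginal of $\lambda_N$ differs from $\nu_N$ by at most $2j/N$ in total variation. So $(\lambda_N)$ is tight, and a subsequence converges to a probability measure $\lambda$ on $Y$ with zeroth marginal $\nu$. By \eqref{rel}, $\lambda$ is invariant under $a$ and $S$. In particular, $\nu$ is $a$-invariant.

By the ergodic theorem for $S$, the limit $\theta(y)=\lim_J\theta_J(y)$ exists $\lambda$-almost everywhere, and $\nu=\int\theta(y)\,d\lambda(y)$. Let $Z$ be the set of $y$ for which $\theta(y)$ exists and is not $U$-invariant. By Lemma~\ref{haar} it suffices to show that $\lambda(Z)=0$. Suppose that $\beta=\lambda(Z)>0$.

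Since $\theta(ay)=a\theta(y)$, the set $Z$ is $a$-invariant. For $y\in Z$, the proper closed subgroup $\{s\in\bR:u_s\theta(y)=\theta(y)\}$ has the form $s_0(y)\bZ$ with $s_0(y)\ge0$. We have $s_0(ay)=ns_0(y)$, so Poincar\'e recurrence gives $s_0=0$ almost everywhere on $Z$. Hence $\Delta(\theta(y))>0$ almost everywhere on $Z$.

Let $\eps$ be as in Lemma~\ref{pairs}. We make the following choices, in order.
\begin{enumerate}
\item Choose $\kappa>0$ and then $J$ so that, for all $y\in Z$ outside a set of measure less than $\eps\beta/2$,
\begin{equation}\label{good}
\Delta(\theta_J(y))>4\kappa\quad\text{and}\quad d(\theta_J(y),\theta_{J'}(y))<\kappa
\end{equation}
for every $J'>J$. This is possible because $\theta_J\to\theta$ on $Z$.
\item Choose $\rho>0$ so that $d(g\theta,u_\sigma\theta)<\kappa$ whenever $\theta\in\cP$, $|\sigma|\le1$ and $\|g-u_\sigma\|<\rho$. This is possible by compactness.
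\item Choose a bounded open set $K\subset X$ with $\nu(X\setminus K)<\beta/4$.
\item Let $\ell,L$ be given by Lemma~\ref{pairs} for $K,\beta/4,\rho,J$.
\item Fix $J'>\max(J,2\ell/\kappa)$. Let $O\subset Y$ be the open set on which \eqref{good} holds for this $J'$.
\end{enumerate}
The set
\[
\Omega=\bigl\{y\in Y:\ y_0\in K\text{ and }\#\{0\le t<L:a^ty\notin O\}\le\eps L\bigr\}
\]
is open. Since $Z$ is $a$-invariant and $\lambda(Z\setminus O)<\eps\beta/2$, Markov's inequality shows that the second condition fails on a subset of $Z$ of measure less than $\beta/2$. So $\lambda(\Omega)>\beta/4$. By weak convergence, there is $k\ge\ell$ for which $W=\Phi_k^{-1}(\Omega)$ has $\mu(W)>\beta/4$.

Apply Lemma~\ref{pairs} with $B(x)=\{0\le t<L:\Phi_{k+t}(x)\notin O\}$. The resulting points $y=\Phi_{k+t}(x)$ and $y'=\Phi_{k+t}(x')$ both lie in $O$. By (a) and \eqref{Phi}, they agree in all coordinates $j\ge\ell$, so
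\[
d(\theta_{J'}(y),\theta_{J'}(y'))\le2\ell/J'<\kappa .
\]
Using \eqref{good} at both points gives $d(\theta_J(y),\theta_J(y'))<3\kappa$. But $\theta_J(y')=g\theta_J(y)$ by (b). By (c) and the choice of $\rho$, it follows that $\Delta(\theta_J(y))<4\kappa$. This contradicts \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $O\subset X$ be open and nonempty. Let $W$ be the set of $x$ with $z_k(x)\notin O$ for all $k\ge0$. The open set $O'=\bigcup_{i\ge0}a^{-i}O$ has full Haar measure by ergodicity. For $x\in W$ and $k\ge0$ we have $z_k(x)\notin O'$, so $\mu(W)\le1-\nu_N(O')$. By Theorem~\ref{equi}, the right side tends to $0$. Letting $O$ run through a countable base proves density. The rest is Lemma~\ref{patterns}.
\end{proof}

\section{Proof of Lemma \ref{pairs}}\label{count}

\subsection{Preparations}
Fix an integer $A>8(\log n)/h$, and note that $A>8$. Let $H(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$, and choose $\eps\in(0,1/2)$ with
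\begin{equation}\label{eps}
3A\bigl(H(\eps)+\eps\log n\bigr)\le h/4 .
\end{equation}
Given $K,\beta,\rho,J$, we take $\ell$ large and $L=3A\ell$. The implied constants below, and the required size of $\ell$, depend only on $\mu,n,K,\beta,\rho,J$. In particular, they do not depend on $k$ or $W$.

Choose a compact set $C\subset G$ whose image in $X$ contains $u_{-\tau}K$ for all $\tau\in[0,1]$. Let $I$ be an interval of level $k$ that meets $W$, with left endpoint $\xi_I$. For $x\in I$ we have
\[
a^ku_x=u_{T^kx}\,a^ku_{\xi_I}.
\]
So there is $\gamma_I\in\Ga$ with $w_I:=a^ku_{\xi_I}\gamma_I\in C$. For $x\in I$ put $\gamma(x)=\gamma_I$ and
\[
p(x)=a^ku_x\gamma(x)=u_{T^kx}\,w_I .
\]
Thus $p(x)$ represents $z_k(x)$ and lies in the compact set $C'=\bigcup_{0\le\tau\le1}u_\tau C$.

We first show that changing the initial digits of a typical $x$ displaces $p(x)$ by a definite amount in the direction expanded by $a$.

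\begin{lemma}\label{repel}
For large $\ell$ there is a Borel set $E$ with $\mu(E)\le\eta_{A\ell}$ and the following property. If $x,x'\in W\setminus E$ are distinct and $T^\ell x=T^\ell x'$, then the upper right entry of $p(x')p(x)^{-1}$ exceeds $4n^{-L}$ in absolute value.
\end{lemma}

\begin{proof}
Let $\cM$ be the set of non-integral matrices $M\in C^{-1}C$ for which $n^\ell M$ is integral. Then $|\cM|=O(n^{4\ell})$. For $M\in\cM$ and $I$ as above, write $w_IMw_I^{-1}=(m_{ij})$. The upper right entry of $u_\tau w_IMw_I^{-1}u_{-\tau}$ is
\[
Q_{I,M}(\tau)=m_{12}+(m_{11}-m_{22})\tau-m_{21}\tau^2 .
\]
Since $\det M=1$ and $M$ is not integral, $M$ is not scalar. Its entries lie in $n^{-\ell}\bZ$, so its distance from the scalar matrices is $\gg n^{-\ell}$. The same holds for $w_IMw_I^{-1}$, because $w_I\in C$. Hence some coefficient of $Q_{I,M}$ has absolute value $\gg n^{-\ell}$.

It follows that the set $\{\tau\in[0,1):|Q_{I,M}(\tau)|\le4n^{-L}\}$ meets at most four intervals of level $A\ell$. Otherwise it would contain three points at mutual distance at least $n^{-A\ell}$. Lagrange interpolation would then bound all the coefficients by $O(n^{-L+2A\ell})=O(n^{-A\ell})$, which is impossible for large $\ell$.

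Let $E$ be the union over $I$ of the sets
\[
\{x\in I:|Q_{I,M}(T^kx)|\le4n^{-L}\text{ for some }M\in\cM\}.
\]
Inside each interval of level $k$, the set $E$ meets at most $4|\cM|$ intervals of level $k+A\ell$. By the choice of $A$, we have $4|\cM|\le e^{hA\ell/2}$ for large $\ell$. So $\mu(E)\le\eta_{A\ell}$ by Lemma~\ref{entropy}(i).

Now let $x\in I$ and $x'\in I'$ be as in the statement. As $k\ge\ell$, we have $T^kx=T^kx'=:\tau$. Therefore $\xi_{I'}-\xi_I=x'-x$, which lies in $n^{-\ell}\bZ\setminus\bZ$. So
\[
M=w_I^{-1}w_{I'}=\gamma_I^{-1}u_{x'-x}\gamma_{I'}
\]
belongs to $\cM$. Finally, $p(x')p(x)^{-1}=u_\tau w_IMw_I^{-1}u_{-\tau}$. Its upper right entry is $Q_{I,M}(\tau)$, and $x\notin E$.
\end{proof}

Next we show that a large set of real numbers has differences at many scales.

\begin{lemma}\label{scales}
Let $F\subset\bR$, and let $B\subset\bZ$ be finite. Suppose that for any distinct $s,s'\in F$ there is $t\in B$ with $n^{-t-1}<|s-s'|\le n^{-t}$. Then $|F|\le n^{|B|}$.
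\end{lemma}

\begin{proof}
We use induction on $|B|$, the case $B=\emptyset$ being clear. Let $t=\min B$. Then $F$ is covered by $n$ closed intervals of length $n^{-t-1}$. The part of $F$ in each of them satisfies the hypothesis with $B\setminus\{t\}$.
\end{proof}

\subsection{The pigeonhole argument}
\begin{proof}[Proof of Lemma \ref{pairs}]
Let $V$ be the set of lower triangular $b\in G$ with $\|b-\mathrm{Id}\|<\rho'$. Here $\rho'\in(0,1)$ is so small that
\begin{equation}\label{V}
\|b'u_\sigma b^{-1}-u_\sigma\|<\rho\qquad\text{for all }b,b'\in V\text{ and }|\sigma|\le1 .
\end{equation}
Note that $aVa^{-1}\subset V$. The set $D=\{bu_s:b\in V,\ 0<s<1\}$ is open in $G$. So $C'$ is covered by translates $Dp_1,\dots,Dp_r$ with $r=O(1)$. For each $x\in W$, choose a representation
\[
p(x)=b(x)\,u_{s(x)}\,p_{i(x)},\qquad b(x)\in V,\quad 0<s(x)<1 .
\]

For large $\ell$ we have $\mu(W\setminus E)\ge\beta-\eta_{A\ell}>\eta_\ell$. By Lemma~\ref{entropy}(ii), some fibre of $T^\ell$ contains more than $e^{h\ell/2}$ points of $W\setminus E$. Sort these points according to the triple
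\[
\bigl(i(x),\ \gamma(x)\bmod n^J,\ B(x)\bigr).
\]
Since $\sum_{i\le\eps L}\binom Li\le e^{H(\eps)L}$, there are $O(e^{H(\eps)L})$ classes. By \eqref{eps}, one class has $\gg e^{h\ell/4}n^{\eps L}$ elements. For large $\ell$ it therefore has more than $n^{\eps L}$ elements. Let $B$ be the common value of $B(x)$ on this class.

Take distinct $x,x'$ in the class, and put $s=s(x')-s(x)$. Then
\[
g_0:=p(x')p(x)^{-1}=b(x')\,u_s\,b(x)^{-1}.
\]
The upper right entry of $g_0$ is $-b(x)_{11}b(x')_{11}s$, which has absolute value at most $4|s|$. So Lemma~\ref{repel} gives $n^{-L}<|s|<1$. In particular, $x\mapsto s(x)$ is injective on the class, and the integer $t$ defined by
\[
n^{-t-1}<|s|\le n^{-t}
\]
satisfies $0\le t<L$. The class has more than $n^{|B|}$ elements, so by Lemma~\ref{scales} we can choose the pair $x,x'$ with $t\notin B$.

Property (a) holds because $x$ and $x'$ lie in one fibre of $T^\ell$. Put
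\[
g=a^tg_0a^{-t}=\bigl(a^tb(x')a^{-t}\bigr)\,u_{n^ts}\,\bigl(a^tb(x)a^{-t}\bigr)^{-1}.
\]
Then \eqref{V} gives (c), with $\sigma=n^ts$.

For (b), let $\gamma=\gamma(x)\gamma(x')^{-1}$, so that $a^ku_{x'}=g_0a^ku_x\gamma$. Since $\gamma\equiv\mathrm{Id}\pmod{n^J}$, we have $a^j\gamma a^{-j}\in\Ga$ for $0\le j<J$. For these $j$,
\[
a^{k+t}u_{x'}a^{-j}\Ga=g\,a^{k+t}u_xa^{-j}(a^j\gamma a^{-j})\Ga=g\,a^{k+t}u_xa^{-j}\Ga ,
\]
which is (b).
\end{proof}

\appendix
\section{Proofs of two classical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{haar}]
Call $z\in X$ \emph{generic} if $\frac1N\sum_{k=0}^{N-1}\delta_{a^kz}\to m_X$. By ergodicity, $m_X$-almost every point is generic. If $b\in G$ is lower triangular, then $a^kba^{-k}$ converges to the diagonal part of $b$, which preserves $m_X$. So $bz$ is generic if and only if $z$ is.

The products $bu_s$ form an open subset of $G$ on which Haar measure is equivalent to the product measure in $(b,s)$. Hence, for every $z$, the point $u_sz$ is generic for Lebesgue almost every $s$. If $\nu$ is $U$-invariant, Fubini's theorem now shows that $\nu$-almost every point is generic. If $\nu$ is also $a$-invariant, dominated convergence gives $\nu=m_X$.
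\end{proof}

\begin{proof}[Proof of Lemma \ref{patterns}]
The orbit of a rational number diverges, so $x$ is irrational. We use \cite[Theorem 172]{HW}: if
\[
x=\frac{p\zeta+p'}{q\zeta+q'},\qquad \zeta>1,\quad q>q'>0,\quad pq'-p'q=\pm1,
\]
with $p,p',q,q'$ integers, then $\zeta$ is a complete quotient of $x$.

Given a word $c_1\dots c_m$, choose a nonempty open interval $P\subset(1,\infty)$ in which every irrational has an expansion beginning $[c_1;c_2,\dots,c_m,\dots]$. Consider the lattices having a basis $v,v'$ with $v_2>v'_2>0$, $v_1\ne0$ and $-v'_1/v_1\in P$. They form a nonempty open subset of $X$, which therefore contains some $a_tu_x\bZ^2$. Write the corresponding basis as
\[
v=\bigl(e^t(p-qx),\,e^{-t}q\bigr),\qquad v'=\bigl(e^t(p'-q'x),\,e^{-t}q'\bigr).
\]
The quoted theorem applies with $\zeta=-v'_1/v_1$. So $\zeta\in P$ is a complete quotient of $x$, and the word occurs in the expansion of $x$.
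\end{proof}

\end{document}
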